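\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\jz}{\langle z\rangle}
\numberwithin{equation}{section}

\title[Uniqueness for MCF with non-Lipschitz transport term]{Avoidance principle and generic uniqueness for mean curvature flow with non-Lipschitz transport term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

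\begin{abstract}
We prove that, in every dimension, Brakke flows moving by mean curvature plus a non-Lipschitz transport term satisfy the avoidance principle, provided that the divergence of the transport term is bounded from below. The transport term may belong to a subcritical Sobolev space or be merely H\"older continuous. Consequently the level set flow is well posed, and for generic initial data the evolution is unique, has unit density globally in time, and is regular almost everywhere. The proof rests on a two-point monotonicity formula for a pair of Brakke flows and on a commutator estimate.
\end{abstract}
\maketitle

\section{Introduction}
We work on the flat torus $\Omega=(\R/\mathbb{Z})^d$, $d\ge2$, during a finite time interval $[0,T]$. Consider hypersurfaces $M_t=\partial E_t$, with unit normal $\nu$ and mean curvature vector $h$, whose normal velocity is
\begin{equation}\label{mcf}
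v=h+(u\cdot\nu+g)\nu .
\end{equation}
The vector field $u$ is the transport term and the function $g$ is the forcing term. In the two-phase flow model of \cite{LST2}, $g=0$ and $u$ is the velocity of an incompressible fluid, which is only known to lie in a Sobolev space.

For Lipschitz $u$ and $g$, the level set equation of \eqref{mcf} has a unique viscosity solution \cite{CGG,ES1,GGIS,Giga}. For the mean curvature flow (MCF) itself, Ilmanen \cite{Ilm94} showed that Brakke flows \cite{Brakke} which are initially disjoint stay disjoint, and that every non-fattening level set carries a Brakke flow of unit density (see also \cite{ES4}). Thus generic initial data have a unique evolution, which is regular almost everywhere by Brakke's theorem. Hershkovits and White \cite{HW} extended the avoidance principle to smooth ambient vector fields. These results come from the maximum principle. The transport term is handled by the bound $|u(x)-u(y)|\le L|x-y|$ at a pair of closest points.

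Without a Lipschitz bound, the known results concern existence and conditional regularity. Following Liu, Sato and Tonegawa \cite{LST}, Takasao and Tonegawa \cite{TT} constructed global Brakke flows for $g=0$ and
\begin{equation}\label{sob}
u\in L^q(0,T;W^{1,p}(\Omega;\R^d)),\qquad 2<q<\infty,\quad \frac dp+\frac2q<2,
\end{equation}
with $p\ge4/3$ if $d=2$. Takasao \cite{Tak} added a forcing term of the same class for $d=2,3$, using the notion of $L^2$-flow and the results of \cite{MR}. A critical class in the plane is treated in \cite{LT,Tas}. These solutions are subsequential limits, and it was not known whether they are unique, even for generic data. After a short time they may have higher multiplicity, and then the regularity theorem of Kasai and Tonegawa \cite{KT} does not apply. As pointed out in \cite{TT}, the order preserving property cannot be expected for general $u$ in \eqref{sob}. The closest work on generic data that we know is by Kr\"amer, Laux and Takasao \cite{KLT}. They prove generic existence when the transport term is the gradient of a rough weight with a one-sided concavity bound, which is a one-sided Lipschitz condition on the field.

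We show that for $g=0$ the Lipschitz condition can be replaced by the condition familiar from the theory of DiPerna and Lions \cite{DL},
\begin{equation}\label{div}
\dv u(\cdot,t)\ge-a(t),\qquad 0\le a\in L^1(0,T).
\end{equation}
In particular, incompressible fields are allowed. Suppose that $u$ satisfies \eqref{div} and either \eqref{sob}, with $p>4/3$ if $d=2$, or
\begin{equation}\label{hol}
u\in L^q(0,T;C^\beta(\Omega;\R^d))\quad\text{for some }q>2,\ \beta\in(0,1).
\end{equation}
We prove the following.
\begin{enumerate}
\item Any two Brakke flows with transport term $u$ satisfy $\dist(M_t,M'_t)\ge c\,\dist(M_0,M_0')$. No regularity or unit density is assumed.
\item There is a unique level set flow. It contains all Brakke flows and is the limit of the viscosity solutions for every smooth approximation of $u$. It preserves Lipschitz continuity if the initial level sets have bounded density ratios.
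\item For generic initial data the evolution $E_t$ is unique, and its boundary is a Brakke flow of unit density on all of $[0,T]$. Hence it is regular almost everywhere at almost every time.
\end{enumerate}
These are effects of the curvature term. For the transport equation alone, a divergence-free Sobolev field can destroy all Sobolev regularity instantly \cite{ACM}, and a divergence-free H\"older field can destroy uniqueness \cite{ABC}.

A formal computation explains the role of \eqref{div}. Let $w>0$ be the gap between two nearly horizontal graphs over $\R^{d-1}$, and write $u=(u',u_d)$. If the curvature term is linearized, then
\[
\partial_tw=\Delta w-\dv(\overline{u'}\,w)+\overline{\dv u}\;w,
\]
where a bar denotes the average across the gap. The derivative of $u$ appears only in divergence form or through $\dv u$, so $w$ should stay positive. This cancellation is seen only after integration by parts along the surfaces. Since Brakke flows are not graphs, we need a proof of avoidance that uses integrals instead of closest points. We obtain it from a two-point version of Huisken's monotonicity formula \cite{Hui}. If $\rho$ is the backward heat kernel and $\mu_t,\mu_t'$ are Brakke flows with $u=0$, then
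\[
\iint\rho(x,t)\,e^{-|x-y|^2/2\sigma^2}\,d\mu_t(x)\,d\mu_t'(y)
\]
does not increase as long as the supports are at distance at least $\sigma\sqrt{4d+52}$. We are not aware of an earlier formula of this kind. Its dissipation controls both mean curvatures and the angle between the two tangent planes, and this is enough to estimate the commutator produced by $u$.

Example \ref{ex1} shows that (1) and (3) fail without \eqref{div}, and that they fail for Sobolev forcing terms. For this reason $g$ enters our results only as a small perturbation. Example \ref{ex2} shows that (1) fails for divergence-free fields whenever $d/p+2/q>2$. We do not treat the critical case $d/p+2/q=2$ or the endpoint $d=2$, $p=4/3$.

Section 2 contains the definitions and Section 3 the precise statements. The proofs are in Section 4. Section 5 contains the trace inequality, the theorems that we quote, and the examples.

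\section{Notation and definitions}
Functions and measures on $\Omega$ are identified with their periodic extensions to $\R^d$. We write $|E|$ for the Lebesgue measure of $E$, and $\Per(E)=\|\nabla\chi_E\|(\Omega)$ for its perimeter. For a Radon measure $\mu$ on $\Omega$ set
\[
[\mu]:=\sup\{\ell^{1-d}\mu(B_\ell(x)):x\in\R^d,\ 0<\ell\le1\}.
\]
Covering $\R^d$ by cubes of side $\ell$ gives, for $k>0$,
\begin{equation}\label{gauss}
\int_{\R^d}e^{-k|x-y|^2/\ell^2}d\mu(x)\le C(d,k)[\mu]\,\ell^{d-1},\qquad 0<\ell\le2 .
\end{equation}

A hyperplane with unit normal $\nu$ is identified with the projection $P=\mathrm{Id}-\nu\otimes\nu$. We set $P^\perp=\nu\otimes\nu$ and $\dv_PY=P\cdot\nabla Y$. A measure $\mu$ is \emph{integral} if it is the weight of an integral $(d-1)$-varifold, and then $P$ denotes its approximate tangent plane. Its generalized mean curvature vector $h$ is defined by
\begin{equation}\label{fv}
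\int\dv_PY\,d\mu=-\int Y\cdot h\,d\mu
\end{equation}
for $C^1$ vector fields $Y$. By \cite[Chapter 5]{Brakke}, $Ph=0$ holds $\mu$-a.e.

To treat \eqref{sob} and \eqref{hol} together, we fix exponents
\begin{equation}\label{exp}
2\le r<\infty,\quad 2<q<\infty,\quad 0<\beta<1,\qquad \alpha:=1-\frac{d-1}r-\frac2q>0 .
\end{equation}
For a Borel function $f$ on $\Omega$ define
\[
\|f\|_{\tr}:=\sup_{[m]\le1}\|f\|_{L^r(m)},\qquad
\|f\|_X:=\|f\|_{\tr}+\sup_{0<|\zeta|\le1}\frac{\|f(\cdot+\zeta)-f\|_{\tr}}{|\zeta|^\beta}.
\]

\begin{definition}\label{def-adm}
Let $\mathcal V$ be the space of Borel vector fields $u$ on $\Omega\times[0,T]$ with
$\|u\|_{\mathcal V}:=(\int_0^T\|u(\cdot,t)\|_X^qdt)^{1/q}<\infty$. We also use the weaker norm
$\|u\|_*:=(\int_0^T\|u(\cdot,t)\|_{\tr}^qdt)^{1/q}$. A field $u\in\mathcal V$ is \emph{admissible} if \eqref{div} holds in the sense of distributions for a.e.\ $t$.
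\end{definition}

A field satisfying \eqref{hol} belongs to $\mathcal V$ for large $r$. A field satisfying \eqref{sob}, with $p>4/3$ if $d=2$, belongs to $\mathcal V$ for suitable $r$ and $\beta$ by Lemma \ref{lem-sob}.

Let $\eta\in C_c^\infty(B_1)$, $0<\varepsilon\le1$ and $f_\varepsilon(x):=\int\eta(\zeta)f(x+\varepsilon\zeta)\,d\zeta$. The norm $\|\cdot\|_\tr$ is translation invariant and $\int\nabla\eta=0$, so Minkowski's inequality gives
\begin{equation}\label{moll}
\|f_\varepsilon\|_\tr\le C(\eta)\|f\|_\tr,\qquad\|\nabla f_\varepsilon\|_\tr\le C(\eta)\varepsilon^{\beta-1}\|f\|_X .
\end{equation}
If $\eta\ge0$ and $\int\eta=1$, then also $\|f_\varepsilon\|_X\le\|f\|_X$ and $\|f_\varepsilon-f\|_\tr\le\varepsilon^\beta\|f\|_X$. In particular, every $u\in\mathcal V$ is a limit of smooth fields with respect to $\|\cdot\|_*$.

The next definition is that of \cite{TT}.

\begin{definition}\label{def-brakke}
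A family of Radon measures $\{\mu_t\}_{t\in[0,T]}$ on $\Omega$ is a \emph{Brakke flow with transport term $b$} if the following hold.
\begin{enumerate}
\item $\sup_t[\mu_t]<\infty$, and $\mu_t$ is integral for a.e.\ $t$.
\item $\mu_t$ has a generalized mean curvature vector $h$ for a.e.\ $t$, and $h,b\in L^2(d\mu_tdt)$.
\item For all $0\le t_1<t_2\le T$ and all nonnegative $\phi\in C^1(\Omega\times[0,T])$,
\begin{equation}\label{brakke}
\int\phi\,d\mu_t\Big|_{t=t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\partial_t\phi+(\nabla\phi-\phi h)\cdot(h+P^\perp b)\,d\mu_tdt .
\end{equation}
\end{enumerate}
Its \emph{support} $M$ is the closure of $\bigcup_t\spt\mu_t\times\{t\}$. A subscript $t$ on a subset of $\Omega\times[0,T]$ denotes its time slice. We set $\|b\|_\mu:=(\int_0^T\|b\|^q_{L^r(\mu_t)}dt)^{1/q}$.
\end{definition}

Note that $\|u\|_\mu\le D^{1/r}\|u\|_*$ if $[\mu_t]\le D$ for all $t$. A Brakke flow may vanish suddenly. As usual, we exclude this by following the enclosed region as well.

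\begin{definition}
An \emph{enhanced flow} $(\mu_t,E_t)$ consists of a Brakke flow and of sets $E_t\subset\Omega$ such that $\|\nabla\chi_{E_t}\|\le\mu_t$ for all $t$ and $t\mapsto\chi_{E_t}$ is continuous in $L^1(\Omega)$.
\end{definition}

On a cylinder disjoint from $M$, the function $\chi_{E_t}$ is constant in space, and by continuity also in time. So the complement of $M$ is the disjoint union of two relatively open sets $I$ and $O$, with $\chi_{E_t}=1$ a.e.\ on $I_t$ and $\chi_{E_t}=0$ a.e.\ on $O_t$. We call the closed set $K:=I\cup M$ the \emph{track} of the flow. The set $\hat K:=O\cup M$ is the track of $(\mu_t,\Omega\setminus E_t)$. Every Brakke flow is an enhanced flow with $E_t=\emptyset$, and then $K=M$.

\section{Main results}
The first theorem is the avoidance principle. It allows the transport terms to differ slightly from $u$, and no condition is imposed on the divergence of the differences.

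\begin{theorem}\label{thm-avoid}
Let $d\ge2$, let $u$ be admissible, and let $D\ge1$. There is $c\in(0,1)$, depending only on $d,r,q,\beta,T,D,\|u\|_{\mathcal V}$ and $a$, with the following property. Let $\{\mu_t\}$ and $\{\mu_t'\}$ be Brakke flows with transport terms $b$ and $b'$, with supports $M$ and $M'$, and with $[\mu_t],[\mu'_t]\le D$ for all $t$. If $0<\delta\le d$,
\[
\dist(M_0,M_0')\ge\delta\qquad\text{and}\qquad\|b-u\|_\mu+\|b'-u\|_{\mu'}\le c\delta,
\]
then $\dist(M_t,M_t')\ge c\delta$ for all $t\in[0,T]$.
\end{theorem}

\begin{remark}
The main case is $b=b'=u$. Then $D$ is controlled by $[\mu_0]$, $[\mu_0']$ and $\|u\|_*$ (Lemma \ref{lem-one}). The choice $b=u+g\nu$ covers \eqref{mcf} with a small forcing term.
\end{remark}

The second theorem concerns the level set equation
\begin{equation}\label{ls}
\partial_tU+u\cdot\nabla U=|\nabla U|\dv\frac{\nabla U}{|\nabla U|},\qquad U(\cdot,0)=U_0 .
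\end{equation}

\begin{theorem}\label{thm-level}
Let $u$ be admissible and $U_0\in C(\Omega)$.
\begin{enumerate}
\item There is a unique function $U$ on $\Omega\times[0,T]$ such that
\begin{equation}\label{char}
\min_{K_0}U_0\le U\le\max_{K_0}U_0\quad\text{on }K
\end{equation}
for the track $K$ of every enhanced flow with transport term $u$. It is continuous and $U(\cdot,0)=U_0$. The map $U_0\mapsto U$ preserves order and commutes with composition with continuous nondecreasing functions.
\item If $u$ is smooth, then $U$ is the viscosity solution of \eqref{ls}.
\item If $u_k$ are admissible, for instance smooth, and $\|u_k-u\|_*\to0$, then the corresponding functions $U_k$ converge to $U$ uniformly.
\item Suppose that $U_0$ is $L$-Lipschitz and that $[\,\|\nabla\chi_{\{U_0<s\}}\|\,]\le D_0$ for a dense set of $s\in\R$. Let $u'$ be admissible with $\|u'-u\|_*\le1$, and let $U'$ correspond to $u'$ and $U_0$. Then
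\[
|U(x,t)-U'(y,t')|\le CL\big(|x-y|+|t-t'|^{1/2}+\|u-u'\|_*\big),
\]
where $C$ depends only on $d,r,q,\beta,T,D_0,\|u\|_{\mathcal V}$ and $a$.
\end{enumerate}
\end{theorem}

By \eqref{char}, every Brakke flow that starts in $\{U_0=s\}$ stays in $\{U=s\}$. The hypothesis of (4) holds for Morse functions and for suitably truncated signed distance functions of $C^2$ boundaries.

\begin{theorem}\label{thm-unique}
Let $u$, $U_0$ and $U$ be as in Theorem \ref{thm-level}. Let $s$ be such that $\{U=s\}$ is a Lebesgue null set in $\Omega\times[0,T]$, which excludes at most countably many $s$. Suppose that $E_0:=\{U_0<s\}$ has finite perimeter and $[\,\|\nabla\chi_{E_0}\|\,]<\infty$.
\begin{enumerate}
\item There is an enhanced flow with transport term $u$, initial set $E_0$ and $\spt\mu_0\subset\{U_0=s\}$. All such flows have the same sets $E_t$, up to null sets, and $E_t=\{U(\cdot,t)<s\}$ for a.e.\ $t$.
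\item The measures $\mu_t:=\mathcal H^{d-1}\lfloor_{\partial^*E_t}$, $0\le t\le T$, form a Brakke flow with transport term $u$.
\item For a.e.\ $t$ there is a closed set $\Sigma_t$ with $\mathcal H^{d-1}(\Sigma_t)=0$ such that this flow is $C^{1,\alpha}$ regular in a space-time neighborhood of every point of $\spt\mu_t\setminus\Sigma_t$.
\item Let $u_k\in\mathcal V$ with $\|u_k-u\|_*\to0$, and let $(\mu^k_t,E^k_t)$ be enhanced flows with transport terms $u_k$ and initial data $(\|\nabla\chi_{E_0}\|,E_0)$. Then $\sup_t|E^k_t\triangle E_t|\to0$.
\end{enumerate}
\end{theorem}

Applying this to a signed distance function, we obtain the following.

\begin{corollary}
Suppose that $u$ satisfies \eqref{div} and either \eqref{hol} or \eqref{sob}, with $p>4/3$ if $d=2$. Let $\partial E$ be a $C^2$ hypersurface. For all but countably many small $s$, the parallel hypersurface at signed distance $s$ from $\partial E$ bounds a set with a unique evolution $E_t$ on $[0,T]$. The boundary of $E_t$ is a Brakke flow of unit density, and it is regular almost everywhere at almost every time.
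\end{corollary}

\begin{remark}
For such data, the phase function obtained in \cite{TT} from the Allen--Cahn equation does not depend on the subsequence or on the regularization of $u$. Some genericity assumption is necessary, because level sets can fatten already for $u=0$ \cite{ES1}. The velocity fields of \cite{LST2} are divergence free and satisfy \eqref{sob} with $p=q>(d+2)/2$, so they are admissible.
\end{remark}

\section{Proof of main theorems}
For $t<t_0$ let
\[
\rho(x,t)=\rho_{x_0,t_0}(x,t):=(4\pi(t_0-t))^{-\frac{d-1}2}e^{-\frac{|x-x_0|^2}{4(t_0-t)}} .
\]
Integrals containing $\rho$ are taken over $\R^d$. Functions with Gaussian decay can be used in \eqref{fv} and \eqref{brakke} after summing their lattice translates.

\subsection{Estimates for a single flow}
This subsection is a variant of arguments in \cite{Hui,KT,TT}. Let $\{\mu_t\}$ be a Brakke flow with transport term $b$ and $[\mu_t]\le D$. Set
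\[
H:=h-P^\perp\nabla\log\rho .
\]
Let $\phi=\phi(x)$ be smooth with bounded derivatives. We use Huisken's identity $\partial_t\rho+P\cdot\nabla^2\rho+|P^\perp\nabla\rho|^2/\rho=0$ and \eqref{fv} with $Y=\phi\nabla\rho-\rho\nabla\phi$. As in \cite{EH}, this gives
\begin{equation}\label{huisken}
\begin{split}
&\int\partial_t(\rho\phi)+(\nabla(\rho\phi)-\rho\phi h)\cdot(h+P^\perp b)\,d\mu_t\\
&\qquad=\int\rho\big(-\phi|H|^2-\phi H\cdot b-P\cdot\nabla^2\phi+\nabla\phi\cdot P^\perp b\big)d\mu_t .
\end{split}
\end{equation}
For $\phi=1$ the right side is at most $\frac14\int\rho|b|^2d\mu_t$. If $t_0-t\le2$, the periodization $\hat\rho$ of $\rho$ satisfies $\hat\rho\le C(t_0-t)^{-(d-1)/2}$ and $\int_\Omega\hat\rho\,d\mu_t\le CD$. Hence
\[
\int\rho|b|^2d\mu_t\le CD^{1-\frac2r}(t_0-t)^{-\frac{d-1}r}\|b\|_{L^r(\mu_t)}^2 .
\]
By H\"older's inequality in time and \eqref{exp},
\begin{equation}\label{mono1}
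\int\rho\,d\mu_t\Big|_{t=t_1}^{t_2}\le CD^{1-\frac2r}\|b\|_\mu^2(t_2-t_1)^\alpha\qquad\text{for }t_0-2\le t_1<t_2<t_0 .
\end{equation}

\begin{lemma}\label{lem-one}
\begin{enumerate}
\item If $b=u\in\mathcal V$, then $\sup_t[\mu_t]\le C[\mu_0]$, where $C$ depends only on $d,r,q,T$ and a bound for $\|u\|_*$. Moreover,
\begin{equation}\label{energy}
\mu_{t_2}(\Omega)+\frac12\int_{t_1}^{t_2}\!\!\int|h|^2d\mu_tdt\le\mu_{t_1}(\Omega)+C(d)D\int_{t_1}^{t_2}\|u\|_\tr^2dt .
\end{equation}
\item There are $\tau_0\in(0,1]$ and $\Lambda\ge1$, depending only on $d,r,q,D$ and a bound for $\|b\|_\mu$, such that if $x_0\in M_{t_0}$ and $0<t_0-t\le\tau_0$, then
\begin{equation}\label{clear}
\int\rho_{x_0,t_0}d\mu_t\ge\frac12,\qquad\mu_t\big(B_{\Lambda\sqrt{t_0-t}}(x_0)\big)\ge\frac14(t_0-t)^{\frac{d-1}2}.
\end{equation}
In particular $M_0=\spt\mu_0$. If $b=0$, one can take $\tau_0=1$.
\item For an enhanced flow and $0<t_0-t\le\tau_0$, we have $\dist(x_0,K_t)\le\Lambda\sqrt{t_0-t}$ for all $x_0\in K_{t_0}$, and
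\begin{equation}\label{half}
|E_{t_0}\triangle E_t|\le C(d)\,\mu_t(\Omega)\sqrt{t_0-t}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $D'$ be the supremum of $[\mu_t]$ over $[t_1,t_1+\tau]$, where $\tau\le1$. Apply \eqref{mono1} on this interval with $t_0=t_2+\ell^2$ and $\ell\le1$. By \eqref{gauss} we get $D'\le C[\mu_{t_1}]+CD'\|u\|_*^2\tau^\alpha$. For small $\tau$ the last term is absorbed, and we iterate. Inequality \eqref{energy} is \eqref{brakke} with $\phi=1$.

(2) Suppose first that $\mu_{t_0}$ has a tangent plane at $x_0$ with multiplicity at least one. Then $\liminf_{\varepsilon\downarrow0}\int\rho_{x_0,t_0+\varepsilon}d\mu_{t_0}\ge1$, and \eqref{mono1} gives
\[
\int\rho_{x_0,t_0}d\mu_t\ge1-CD^{1-\frac2r}\|b\|_\mu^2(t_0-t)^\alpha .
\]
Such points $(x_0,t_0)$ are dense in $M\cap\{t>0\}$. Indeed, if an open cylinder $B\times J$ contains none of them, then $\mu_t(B)=0$ for a.e.\ $t\in J$, and hence for all $t\in J$ by \eqref{brakke}. By continuity in $(x_0,t_0)$, the first bound in \eqref{clear} holds on $M$. The second follows because, by \eqref{gauss}, the complement of the ball contributes at most $CDe^{-\Lambda^2/8}$ to the integral.

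(3) If the segment $\{x_0\}\times(t,t_0]$ meets $M$, the distance bound follows from (2). Otherwise the segment lies in $I$, and then $x_0\in K_t$.

Let $Z$ be the set of all $x$ for which $\{x\}\times(t,t_0]$ meets $M$. By the first bound in \eqref{clear}, the Hardy--Littlewood maximal function of $\mu_t$ is at least $c(d)(t_0-t)^{-1/2}$ on $Z$. Hence $|Z|\le C(d)\mu_t(\Omega)\sqrt{t_0-t}$. For $t<t'<t_0$ we have $E_{t_0}\triangle E_{t'}\subset Z$ up to a null set. Letting $t'\downarrow t$ gives \eqref{half}.
\end{proof}

\subsection{The two-point monotonicity formula}
We now consider two flows. The variable $x$ belongs to $\mu_t$, with associated objects $\nu,P,h,H,b$. The variable $y$ belongs to $\mu_t'$, with normal $\nu'$, tangent plane $Q$, and $h',b'$. For $0<\sigma\le1$ set
\begin{gather*}
z:=y-x,\qquad\jz:=1+\frac{|z|}\sigma,\qquad\xi:=\frac{z\cdot\nu}\sigma,\qquad\Phi(z):=\sigma^{1-d}e^{-|z|^2/2\sigma^2},\\
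\theta:=|Q\nu|=|P\nu'|=\|P-Q\|,\qquad
\vartheta:=\begin{cases}\theta&\text{if }|\xi|>4,\\1&\text{if }|\xi|\le4,\end{cases}\qquad R:=\sqrt{4d+52}.
\end{gather*}
Fix a smooth even function $\varphi:\R\to[0,\frac12]$ with $\varphi=\frac12$ on $[-4,4]$, $\varphi=0$ outside $(-6,6)$, and $(\varphi')^2\le\varphi$. Define
\[
H':=h'+\sigma^{-2}(1-\varphi(\xi))\,Q^\perp Pz,\qquad\Gamma:=\big(|H|^2+|H'|^2+\sigma^{-2}\vartheta^2\big)^{1/2}.
\]
Since $|Q^\perp Pz|\le\theta|z|$, we have
\begin{equation}\label{control}
|H|\le\Gamma,\qquad\sigma^{-1}\theta\le\Gamma,\qquad|h'|\le\jz\Gamma,\qquad\sigma^{-1}\le\Gamma\ \text{ where }|\xi|\le4 .
\end{equation}

\begin{lemma}\label{lem-key}
Let $\mu'$ be integral with $h'\in L^2(\mu')$. Let $\nu$ be any unit vector, and let $x$ satisfy $\dist(x,\spt\mu')\ge R\sigma$. Then
\[
\int-\Phi|h'|^2+\nabla\Phi\cdot h'-P\cdot\nabla^2\Phi\,d\mu'(y)\le-\int\Phi\big(|H'|^2+\sigma^{-2}\vartheta^2\big)d\mu'(y).
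\]
\end{lemma}

\begin{proof}
By scaling we may assume $\sigma=1$. The left side is
\[
\int\Phi\big(-|h'|^2-z\cdot h'-|Pz|^2+d-1\big)d\mu' .
\]
Let $Z:=(1-\varphi(\xi))Pz$, so that $H'=h'+Q^\perp Z$. By \eqref{fv} for the vector field $\Phi\,(z-2Z)$,
\[
0=\int\Phi\big(d-1-2\dv_QZ-|Qz|^2+2Qz\cdot Z+(z-2Z)\cdot h'\big)d\mu' .
\]
We add this to the left side and complete two squares, using $Qh'=0$. The result is $\int\Phi\,(J-|H'|^2)\,d\mu'$, where
\[
J=-|Q(z-Z)|^2+|Z|^2-|Pz|^2+2(d-1-\dv_QZ).
\]
Since $z-Z=\xi\nu+\varphi Pz$ and $P\cdot Q=d-1-\theta^2$, we have
\begin{align*}
-|Q(z-Z)|^2&\le-\tfrac12\xi^2\theta^2+\varphi^2|Pz|^2,\\
|Z|^2-|Pz|^2&=-(2\varphi-\varphi^2)|Pz|^2,\\
d-1-\dv_QZ&=(d-1)\varphi+(1-\varphi)\theta^2+\varphi'\,Pz\cdot Q\nu .
\end{align*}
Also $2\varphi-2\varphi^2\ge\varphi$ and $2|\varphi'||Pz|\theta\le\frac12\varphi|Pz|^2+2\theta^2$. Therefore
\[
J\le-\big(\tfrac12\xi^2-4\big)\theta^2-\varphi\big(\tfrac12|Pz|^2-2(d-1)\big).
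\]
Where $\varphi\ne0$ we have $|Pz|^2\ge R^2-36=4d+16$, so the last bracket is at least $10$. Hence $J\le-4\theta^2$ if $|\xi|>4$, and $J\le4\theta^2-5\le-1$ if $|\xi|\le4$.
\end{proof}

From now on $\iint$ denotes integration with respect to $d\mu_t(x)\,d\mu_t'(y)$ over $\R^d\times\R^d$. Define
\[
F(t):=\iint\rho(x,t)\,\Phi(y-x).
\]

\begin{proposition}\label{prop-mono}
Let $t_1<t_2<t_0$, and suppose that $\dist(M_t,M'_t)\ge R\sigma$ for $t\in[t_1,t_2]$. Then
\begin{equation}\label{mono2}
F\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\iint\rho\Big(-\Phi\Gamma^2-\Phi H\cdot b-\Phi h'\cdot b'+\nabla\Phi\cdot(Q^\perp b'-P^\perp b)\Big)dt .
\end{equation}
\end{proposition}

\begin{proof}
We first check that Brakke's inequality obeys the product rule. For $\Psi=\rho\Phi$ we claim that
\begin{equation}\label{product}
\begin{split}
F\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\iint\partial_t\Psi&+(\nabla_x\Psi-\Psi h)\cdot(h+P^\perp b)\\
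&+(\nabla_y\Psi-\Psi h')\cdot(h'+Q^\perp b')\,dt .
\end{split}
\end{equation}
Take a partition $\{s_i\}$ of $[t_1,t_2]$. On $[s_i,s_{i+1}]$ apply \eqref{brakke} to $\mu$ with the test function $\int\Psi(x,y,t)\,d\mu'_{s_{i+1}}(y)$, and to $\mu'$ with the test function $\int\Psi(x,y,s_i)\,d\mu_{s_i}(x)$. The sum of the two left sides is $F(s_{i+1})-F(s_i)$. By \eqref{brakke}, the function $t\mapsto\int\phi\,d\mu_t$ has bounded variation for smooth $\phi$. So $\mu_t$, and likewise $\mu'_t$, is weakly continuous outside a countable set of times. Summing over $i$ and refining the partition, we get \eqref{product} by dominated convergence.

For fixed $y$, rewrite the first line of \eqref{product} by \eqref{huisken} with $\phi(x)=\Phi(y-x)$. Then, for fixed $x$, apply Lemma \ref{lem-key} with $\nu=\nu(x)$. This gives \eqref{mono2}.
\end{proof}

\subsection{The commutator estimate}
In Lemmas \ref{lem-weight} and \ref{lem-comm} the time $t$ is fixed, $\tau:=t_0-t\in(0,1]$, and $[\mu_t],[\mu_t']\le D$. Constants depend only on $d,r,\beta,D$. In particular they do not depend on $\sigma$ or $\tau$.

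Let $\pi$ be the measure $\sigma^{1-d}e^{-|z|^2/4\sigma^2}d\mu_t(x)\,d\mu_t'(y)$ on the quotient of $\R^d\times\R^d$ by the diagonal action of $\mathbb Z^d$. By \eqref{gauss}, its marginals are bounded by $C\mu_t$ and $C\mu'_t$.

\begin{lemma}\label{lem-weight}
For $f\in L^r(\pi)$ and $j=1,2$,
\begin{equation}\label{weight}
\begin{split}
\iint\rho\,\Phi\jz^8|f|^j&\le C\tau^{-\frac{j(d-1)}{2r}}\|f\|_{L^r(\pi)}^j,\\
\iint|\nabla\rho|\,\Phi\jz^8|f|&\le C\tau^{-\frac12-\frac{d-1}{2r}}\|f\|_{L^r(\pi)} .
\end{split}
\end{equation}
Moreover, for every Borel function $\psi$ on $\Omega$ and every $\lambda\in[0,1]$,
\begin{equation}\label{push}
\|\psi(x+\lambda z)\|_{L^r(\pi)}\le C\|\psi\|_\tr .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Phi\jz^8\le C\sigma^{1-d}e^{-|z|^2/4\sigma^2}$, $\hat\rho\le C\tau^{-(d-1)/2}$ and $\int\hat\rho\,d\pi\le C$. So the first inequality follows from H\"older's inequality. The second follows in the same way from $|\nabla\rho|\le C\tau^{-1/2}\rho_{x_0,t_0+\tau}$.

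For \eqref{push} it suffices to show that $[m]\le C$, where $m$ is the image of $\pi$ under $(x,y)\mapsto x+\lambda z$. By symmetry assume $\lambda\le\frac12$. If $x+\lambda z\in B_\ell(\bar x)$ with $\ell\le1$, then $|x-\bar x|$ and $|y-\bar x|$ are at most $\ell+|z|$.

If $\ell\le\sigma$, then $e^{-|z|^2/4\sigma^2}\le Ce^{-|y-\bar x|^2/8\sigma^2}$, and for fixed $y$ the point $x$ lies in a ball of radius $2\ell$. We integrate first in $x$ and then in $y$. If $\ell>\sigma$, then $e^{-|z|^2/4\sigma^2}\le Ce^{-|z|^2/8\sigma^2}e^{-|x-\bar x|^2/16\ell^2}$, and we integrate first in $y$. In both cases \eqref{gauss} gives $m(B_\ell(\bar x))\le C\ell^{d-1}$.
\end{proof}

The next lemma is the only place where \eqref{div} is used. A direct estimate of its left side would lose a negative power of $\sigma$.

\begin{lemma}\label{lem-comm}
Suppose that $\mu_t$ and $\mu_t'$ are integral with mean curvature in $L^2$. Let $u$ be a vector field on $\Omega$ with $\|u\|_X<\infty$ and $\dv u\ge-a$, where $a\ge0$ is a constant. Then
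\[
\begin{split}
\iint\rho\,\nabla\Phi\cdot P^\perp\big(u(y)-u(x)\big)\le{}&\frac12\iint\rho\,\Phi\Gamma^2\\
&+C\Big(a+\tau^{-\frac{d-1}r}\|u\|_X^2+\tau^{-\frac12-\frac{d-1}{2r}}\|u\|_X\Big).
\end{split}
\]
\end{lemma}

\begin{proof}
The left side is continuous in $u$ with respect to $\|\cdot\|_\tr$. Mollification preserves the bound on the divergence and does not increase $\|u\|_X$. So we may assume that $u$ is smooth.

\emph{Step 1: a cutoff.} Fix a smooth odd function $\kappa$ with $\kappa=0$ on $[0,2]$, $\kappa(\xi)=\xi$ for $\xi\ge4$, and $0\le\kappa(\xi)\le\xi$ for $\xi\ge0$. Since $\nabla\Phi\cdot\nu=-\sigma^{-1}\xi\Phi$, the last inequality in \eqref{control} gives
\begin{equation}\label{step1}
\nabla\Phi\cdot P^\perp(u(y)-u(x))\le-\frac{\Phi\kappa(\xi)}\sigma\,\nu\cdot(u(y)-u(x))+4\Phi\Gamma\big(|u(x)|+|u(y)|\big).
\end{equation}

\emph{Step 2: divergence form.} As in the Poincar\'e and Bogovski\u{\i} formulas, we join $x$ to $y$ by a family of curves,
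\[
\gamma=x+\lambda z+\sigma\lambda(1-\lambda)\zeta,\qquad\dot\gamma=z+\sigma(1-2\lambda)\zeta,\qquad\lambda\in[0,1],\ \zeta\in B_1 .
\]
Fix $\eta\in C_c^\infty(B_1)$ with $\eta\ge0$ and $\int\eta=1$. Let $\mathrm{Av}$ denote integration with respect to $\eta(\zeta)\,d\zeta\,d\lambda$. Then $u(y)-u(x)=\mathrm{Av}\,[(\dot\gamma\cdot\nabla)u](\gamma)$. For a fixed unit vector $\nu$,
\[
\nu\cdot(\dot\gamma\cdot\nabla)u=(\nu\cdot\dot\gamma)\dv u+(P\dot\gamma\cdot\nabla)(u\cdot\nu)-(\nu\cdot\dot\gamma)\dv_Pu .
\]
For $\omega\in\R^d$ with $|\omega|\le1$ define
\begin{gather*}
A(x,y):=\mathrm{Av}\,\big[\dot\gamma\otimes u(\gamma)-u(\gamma)\otimes\dot\gamma\big],\\
Y_\omega(x,y):=\sigma^{-1}\Phi(z)\,\kappa(z\cdot\omega/\sigma)\,A(x,y)\,\omega .
\end{gather*}
Note that $Y_{-\omega}=Y_\omega$. Translating $x$ and $y$ simultaneously translates $\gamma$ and leaves $z$ and $\dot\gamma$ unchanged. Therefore
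\begin{equation}\label{identity}
\frac{\Phi\kappa(\xi)}\sigma\,\nu\cdot(u(y)-u(x))=\frac{\Phi\kappa(\xi)}\sigma\,\mathrm{Av}\,\big[(\nu\cdot\dot\gamma)\dv u(\gamma)\big]+\dv^x_PY_\nu+\dv_P^yY_\nu .
\end{equation}
Here the superscript indicates the variable, and the vector $\nu$ is not differentiated. Where $\kappa(\xi)\ne0$ we have $|z\cdot\nu|\ge2\sigma$, so $\nu\cdot\dot\gamma$ has the same sign as $\kappa(\xi)$. Hence the first term on the right of \eqref{identity} is at least $-a\Phi\jz^2$.

\emph{Step 3: the size of $A$.} Let $u_{0,\varepsilon}$ and $u_{j,\varepsilon}$, $1\le j\le d$, be the averages of $u$ as in \eqref{moll}, with kernels $\eta$ and $\zeta_j\eta$. Put $\varepsilon=\sigma\lambda(1-\lambda)$ and
\[
G(x,y):=\int_0^1\sum_{j=0}^d\big(|u_{j,\varepsilon}|+\sigma|\nabla u_{j,\varepsilon}|\big)(x+\lambda z)\,d\lambda .
\]
Carrying out the integration in $\zeta$ in the definition of $A$, we see that
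\[
\sigma^{-1}|A|+|\nabla_{x,y}A|\le C\jz G .
\]
By \eqref{push}, \eqref{moll} and $\beta>0$,
\begin{equation}\label{G}
\|G\|_{L^r(\pi)}\le C\|u\|_X\int_0^11+\sigma^\beta(\lambda(1-\lambda))^{\beta-1}d\lambda\le C\|u\|_X .
\end{equation}
From the definition of $Y_\omega$,
\begin{equation}\label{Y}
|Y_\omega|\le C\Phi\jz^2G,\qquad|\nabla_{x,y}Y_\omega|+|\partial_\omega\nabla_{x,y}Y_\omega|\le C\sigma^{-1}\Phi\jz^4G .
\end{equation}

\emph{Step 4: integration by parts.} Take $\nu=\nu(x)$ in \eqref{identity}. We cannot integrate $\dv^x_PY_\nu$ by parts, because $\nu(x)$ is only measurable. We therefore exchange the two normals. Choose the sign of $\nu'$ so that $|\nu-\nu'|\le\sqrt2\,\theta$; this does not change $Y_{\nu'}$. By \eqref{Y} and \eqref{control},
\[
|\dv_P^xY_\nu-\dv_P^xY_{\nu'}|+|\dv_P^yY_\nu-\dv_Q^yY_\nu|\le C\Phi\jz^4G\,\Gamma .
\]
For fixed $y$, the field $Y_{\nu'(y)}$ is smooth in $x$. For fixed $x$, the field $Y_{\nu(x)}$ is smooth in $y$. Thus \eqref{fv} applies to both, and gives
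\begin{align*}
\iint\rho\dv_P^xY_{\nu'}&=-\iint\rho\,Y_{\nu'}\cdot(h+P\nabla\log\rho)=-\iint Y_{\nu'}\cdot(\rho H+\nabla\rho),\\
\iint\rho\dv_Q^yY_\nu&=-\iint\rho\,Y_\nu\cdot h' .
\end{align*}
Combining this with \eqref{step1}, \eqref{identity}, \eqref{Y} and \eqref{control}, we bound the left side in the lemma by
\[
C\iint\Phi\jz^4\Big(\rho\,a+\rho\,\Gamma\big(G+|u(x)|+|u(y)|\big)+|\nabla\rho|\,G\Big).
\]
Young's inequality, Lemma \ref{lem-weight} and \eqref{G} finish the proof.
\end{proof}

\begin{proposition}\label{prop-almost}
Let $u$ be admissible and $[\mu_t],[\mu'_t]\le D$ for all $t$. Suppose that
\[
\|b-u\|_\mu+\|b'-u\|_{\mu'}\le\sigma\le1,
\]
that $t_1<t_2<t_0\le t_1+1$, and that $\dist(M_t,M_t')\ge R\sigma$ on $[t_1,t_2]$. Then
\[
F(t_2)\le F(t_1)+C\Big((t_0-t_1)^{\alpha/2}+\int_{t_1}^{t_2}a\,dt\Big),
\]
where $C$ depends only on $d,r,q,\beta,D$ and $\|u\|_{\mathcal V}$.
\end{proposition}

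\begin{proof}
Let $w=b-u$ and $w'=b'-u$. We have
\[
Q^\perp b'-P^\perp b=P^\perp(u(y)-u(x))+(Q^\perp-P^\perp)u(y)+Q^\perp w'-P^\perp w .
\]
Apply Lemma \ref{lem-comm} to the contribution of the first term in \eqref{mono2}. By \eqref{control}, all other terms in \eqref{mono2} containing $b$ or $b'$ are bounded by
\[
C\rho\,\Phi\jz\Big(\Gamma\big(|u(x)|+|u(y)|+|w|+|w'|\big)+\sigma^{-1}(|w|+|w'|)\Big).
\]
Set $W(t):=\|w\|_{L^r(\mu_t)}+\|w'\|_{L^r(\mu_t')}$ and $\tau=t_0-t$. By Young's inequality and \eqref{weight}, $F(t_2)-F(t_1)$ is at most
\[
C\int_{t_1}^{t_2}a+\tau^{-\frac{d-1}r}\big(\|u\|_X^2+W^2\big)+\tau^{-\frac12-\frac{d-1}{2r}}\|u\|_X+\tau^{-\frac{d-1}{2r}}\frac W\sigma\,dt .
\]
We have $\|W\|_{L^q}\le\sigma$. By H\"older's inequality and \eqref{exp}, the integrals of the last three terms are at most $C(t_0-t_1)^\alpha$, $C(t_0-t_1)^{\alpha/2}$ and $C(t_0-t_1)^{(1+\alpha)/2}$, respectively.
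\end{proof}

\subsection{Proof of Theorem \ref{thm-avoid}}
Let $e:=\|b-u\|_\mu+\|b'-u\|_{\mu'}$ and $\Delta(t):=\dist(M_t,M_t')$. The function $\Delta$ is lower semicontinuous because $M$ and $M'$ are compact. Take $\tau_0$ and $\Lambda$ from Lemma \ref{lem-one}, for transport terms of norm at most $D^{1/r}\|u\|_*+1$.

We claim that there are $R_0\ge\max\{R+4\Lambda,d\}$ and $\tau_1\in(0,\tau_0]$ such that, whenever $e\le\sigma\le1$,
\begin{equation}\label{claim}
\Delta(t_1)\ge R_0\sigma\quad\Longrightarrow\quad\Delta>R\sigma\ \text{ on }[t_1,t_1+\tau_1]\cap[0,T].
\end{equation}
If the conclusion fails, there is a first time $t_0\in(t_1,t_1+\tau_1]$ with $\Delta(t_0)\le R\sigma$. Choose $x_0\in M_{t_0}$ and $y_0\in M'_{t_0}$ with $|x_0-y_0|\le R\sigma$. By \eqref{clear},
\[
R_0\sigma\le R\sigma+2\Lambda\sqrt{t_0-t_1},
\]
so $t_2:=t_0-\sigma^2>t_1$. Define $F$ using $\rho_{x_0,t_0}$.

By \eqref{clear} again, both $\mu_{t_2}(B_{\Lambda\sigma}(x_0))$ and $\mu'_{t_2}(B_{\Lambda\sigma}(y_0))$ are at least $\sigma^{d-1}/4$. On the product of these balls, $\rho(\cdot,t_2)\Phi\ge c(d,\Lambda)\sigma^{2-2d}$. Hence $F(t_2)\ge c_0$, where $c_0>0$ depends only on $d$ and $\Lambda$. On the other hand, $\Delta(t_1)\ge R_0\sigma$ and \eqref{gauss} give $F(t_1)\le CD^2e^{-R_0^2/4}$. Proposition \ref{prop-almost} yields
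\[
c_0\le CD^2e^{-R_0^2/4}+C\Big(\tau_1^{\alpha/2}+\int_{t_1}^{t_0}a\,dt\Big).
\]
This is false if $R_0$ is large and $\tau_1$ is small, and the choice does not depend on $\sigma$ or $t_1$. This proves \eqref{claim}.

Let $N=\lceil T/\tau_1\rceil$ and $c:=R_0^{-1}(R/R_0)^N$. Apply \eqref{claim} successively with $t_1=j\tau_1$ and $\sigma=\delta R_0^{-1}(R/R_0)^j$ for $0\le j<N$. Each of these values of $\sigma$ satisfies $e\le c\delta\le\sigma\le1$. We obtain $\Delta\ge c\delta$ on $[0,T]$. \qed

\begin{corollary}\label{cor-track}
For enhanced flows, Theorem \ref{thm-avoid} remains true with the tracks $K,K'$ in place of $M,M'$.
\end{corollary}

\begin{proof}
We have $M\subset K$ and $\partial K_t\subset M_t$. So, as long as $K_t$ and $K'_t$ are disjoint,
\[
\dist(K_t,K_t')=\dist(M_t,M_t')\ge c\delta .
\]
If they met at a first time $t_0>0$, Lemma \ref{lem-one}(3) would give $\dist(K_t,K_t')\to0$ as $t\uparrow t_0$, a contradiction.
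\end{proof}

\subsection{Compactness and existence}
We need to start flows from rough sets. The arguments here follow \cite{Ilm94} and do not use \eqref{div}.

\begin{lemma}\label{lem-cpt}
Let $u_k,u\in\mathcal V$ with $\|u_k-u\|_*\to0$. Let $(\mu^k_t,E^k_t)$ be enhanced flows with transport terms $u_k$ and $\sup_k[\mu_0^k]<\infty$. Then, along a subsequence, $\mu_t^k\to\mu_t$ for every $t$ and $\sup_t|E_t^k\triangle E_t|\to0$, where $(\mu_t,E_t)$ is an enhanced flow with transport term $u$.
\end{lemma}

\begin{proof}
Lemma \ref{lem-one} bounds $[\mu^k_t]$ and $\int_0^T\!\int|h_k|^2d\mu^k_tdt$ uniformly. By \eqref{half} and compactness in $BV$, the sets converge along a subsequence.

Let $\phi>0$ be smooth, and let $\mathcal B_k(t)$ be the inner integral on the right of \eqref{brakke} for $\mu^k$. Then
\begin{equation}\label{Bk}
\mathcal B_k(t)\le-\frac12\int\phi|h_k|^2d\mu^k_t+C(\phi)\big(1+\|u_k(\cdot,t)\|_\tr^2\big).
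\end{equation}
So the functions $t\mapsto\int\phi\,d\mu^k_t$ have uniformly bounded variation. By Helly's theorem and a diagonal argument, we may assume that $\mu^k_t\to\mu_t$ for every $t$. Lower semicontinuity gives $\|\nabla\chi_{E_t}\|\le\mu_t$.

After passing to a further subsequence, for a.e.\ $t$ we have $\|(u_k-u)(\cdot,t)\|_\tr\to0$ and $\liminf_k\int|h_k|^2d\mu^k_t<\infty$. Fix such a $t$, and consider any subsequence along which $\int|h_k|^2d\mu_t^k$ is bounded. By Allard's compactness theorem \cite[6.4]{Allard}, $\mu_t$ is integral and the associated varifolds converge. Moreover, $h_k\mu_t^k\to h\mu_t$ and $\int\phi|h|^2d\mu_t\le\liminf\int\phi|h_k|^2d\mu_t^k$. The terms $\int\phi h_k\cdot u_k\,d\mu^k_t$ and $\int\nabla\phi\cdot P^\perp u_k\,d\mu_t^k$ also converge, because $u(\cdot,t)$ is a limit of continuous fields in $\|\cdot\|_\tr$ and $r\ge2$.

Together with \eqref{Bk}, this shows that $\limsup_k\mathcal B_k(t)$ is at most the corresponding integral for $\mu_t$. The last term in \eqref{Bk} converges in $L^1(0,T)$. So Fatou's lemma gives $h\in L^2(d\mu_tdt)$ and \eqref{brakke}. A general test function is approximated by positive smooth ones.
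\end{proof}

\begin{proposition}\label{prop-exist}
Let $u\in\mathcal V$ and $t_1\in[0,T)$. Let $E$ have finite perimeter, and suppose that $m:=\|\nabla\chi_E\|$ satisfies $[m]<\infty$. Then there is an enhanced flow on $[t_1,T]$ with transport term $u$ and $(\mu_{t_1},E_{t_1})=(m,E)$.
\end{proposition}

\begin{proof}
Choose smooth open sets $E^k$ with $|E^k\triangle E|\to0$ and $\Per(E^k)\to\Per(E)$. Then $m_k:=\|\nabla\chi_{E^k}\|\to m$. The numbers $[m_k]$ need not be bounded. However, by \eqref{gauss} and uniform convergence on compact sets of parameters, there are $\varepsilon_k\to0$ such that, for large $k$,
\[
\int\rho_{x_0,\tau}(x,0)\,dm_k(x)\le C[m]+1\qquad\text{for all }x_0\text{ and all }\tau\in[\varepsilon_k,2].
\]
Let $u_k$ be spatial mollifications of $u$. By Theorem \ref{thm-TT}, there is an enhanced flow starting from $(m_k,E^k)$ at time $t_1-\varepsilon_k$, whose transport term is $0$ before time $t_1$ and $u_k$ afterwards. On the first interval, \eqref{mono1}, \eqref{energy} and \eqref{half} give
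\[
[\mu^k_{t_1}]\le C([m]+1),\qquad\mu^k_{t_1}(\Omega)\le\Per(E^k),\qquad|E^k_{t_1}\triangle E^k|\le C\Per(E^k)\sqrt{\varepsilon_k}.
\]
Apply Lemma \ref{lem-cpt} on $[t_1,T]$. The limit satisfies $E_{t_1}=E$, $m\le\mu_{t_1}$ and $\mu_{t_1}(\Omega)\le m(\Omega)$. Hence $\mu_{t_1}=m$.
\end{proof}

Below, to \emph{evolve} a set means to choose a flow given by this proposition.

\subsection{Proof of Theorem \ref{thm-level}}
(1) Let $K$ range over the tracks of all enhanced flows with transport term $u$ that contain $(x,t)$. The flow $(0,\Omega)$ is one of them. Define
\[
\overline U(x,t):=\inf_K\max_{K_0}U_0,\qquad\underline U(x,t):=\sup_K\min_{K_0}U_0 .
\]
By Corollary \ref{cor-track}, two tracks through the same point have intersecting initial slices. Hence $\underline U\le\overline U$.

Given $s_1<s_2$, choose a smooth open set $E$ with $\{U_0\le s_1\}\subset E$ and $\overline E\subset\{U_0<s_2\}$, and evolve it. Then $\overline U<s_2$ on $K$ and $\underline U>s_1$ on $\hat K$. Since $K\cup\hat K=\Omega\times[0,T]$, no point satisfies $\underline U\le s_1<s_2\le\overline U$. Thus $U:=\underline U=\overline U$ is the unique function with property \eqref{char}. We also obtain
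\begin{equation}\label{sandwich}
\{U\le s_1\}\subset I\subset K\subset\{U<s_2\},\qquad\{U\ge s_2\}\subset O\subset\hat K\subset\{U>s_1\}.
\end{equation}
Since $I$ and $O$ are open, $U$ is continuous. The remaining assertions follow from the formulas for $\overline U$ and $\underline U$.

(2) This is the argument that Brakke flows are viscosity subsolutions (see \cite{Ilm94,AS}). Since $-U$ corresponds to $-U_0$, and viscosity solutions are unique \cite{GGIS,Giga}, it suffices to show that $U$ is a subsolution. Let $\phi$ be smooth, and let $U-\phi$ have a strict local maximum at $(x_0,t_0)$ with $0<t_0<T$. We may assume $U=\phi=0$ there. Set
\[
\mathcal L_P\phi:=\partial_t\phi+u\cdot\nabla\phi-P\cdot\nabla^2\phi .
\]
We must find a hyperplane $P$ with $P\nabla\phi=0$ and $\mathcal L_P\phi\le0$ at $(x_0,t_0)$.

Suppose there is none. Then there are a small closed cylinder $N$ around $(x_0,t_0)$ and $\varepsilon>0$ such that $\phi-U\ge2\varepsilon$ on $\partial N$, and
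\begin{equation}\label{strict}
\mathcal L_P\phi\ge\varepsilon\quad\text{in }N\text{ whenever }|P\nabla\phi|\le\varepsilon .
\end{equation}
Choose a track $K\ni(x_0,t_0)$ with $U\ge-\varepsilon$ on $K$. Then $\phi\ge\varepsilon$ on $K\cap\partial N$. So the minimum $\phi_*\le0$ of $\phi$ on $K\cap N$ is attained at an interior point of $N$. This point is not in the open set $I$, because \eqref{strict} fails at a local minimum of $\phi$. Hence it lies in $M$.

For $0<\varepsilon'<\varepsilon$ let $f:=(\phi_*+\varepsilon'-\phi)_+$. On $M\cap N$ we have $f\le\varepsilon'$, and $f$ vanishes near $M\cap\partial N$. After a cutoff away from $M$, we may use $f^3\chi_N$ as a test function. By \eqref{fv} and Young's inequality, the inner integral in \eqref{brakke} is at most
\[
-3\int_{N_t\cap\{f>0\}}f^2\Big(\mathcal L_P\phi+\frac{|P\nabla\phi|^2}f-\frac{f|u|^2}3\Big)d\mu_t .
\]
By \eqref{strict}, the bracket is positive for every $P$ if $\varepsilon'$ is small. Therefore $\int_{N_t} f^3d\mu_t=0$ for all $t$. This contradicts the fact that $f>0$ at a point of $M$ in the interior of $N$.

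(3) Given $s_1<s_2$, choose smooth open sets with $\{U_0\le s_1\}\subset E$, $\overline E\subset E'$ and $\overline{E'}\subset\{U_0<s_2\}$. Evolve $E$ with $u_k$ and $E'$ with $u$. By Lemma \ref{lem-one}(1), the density bounds are uniform in $k$. So, for large $k$, Corollary \ref{cor-track} shows that the track of $E$ does not meet the track $\hat K'$ of the complement of $E'$. By \eqref{sandwich},
\[
\{U_k\le s_1\}\subset\{U<s_2\}.
\]
Evolving $E$ with $u$ and $E'$ with $u_k$ gives $\{U\le s_1\}\subset\{U_k<s_2\}$. Using finitely many pairs $(s_1,s_2)$, we get uniform convergence.

(4) Suppose that $U(x,t)<s_1<s_2<U'(y,t)$, with $s_1,s_2$ in the dense set. Evolve $\{U_0<s_1\}$ with $u$ and $\{U_0<s_2\}$ with $u'$. The density bounds depend only on $D_0$ and the data. By \eqref{char}, $x\in K_t$ and $y\in\hat K'_t$. Also $\dist(K_0,\hat K'_0)\ge\delta:=(s_2-s_1)/L$. By Corollary \ref{cor-track}, either $C\|u-u'\|_*>c\delta$ or $|x-y|\ge c\delta$. The opposite inequality between $U$ and $U'$ is treated in the same way. This proves the estimate for $t=t'$.

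Next let $0<t-t'\le\tau_0$ and $U(x,t)<s_1$. By Lemma \ref{lem-one}(3), there is a point of $K_{t'}\subset\{U(\cdot,t')\le s_1\}$ within distance $\Lambda\sqrt{t-t'}$ of $x$. So $U(x,t')\le s_1+CL\sqrt{t-t'}$. The lower bound follows by using $\hat K$. Iterating over boundedly many time steps completes the proof. \qed

\subsection{Proof of Theorem \ref{thm-unique}}
(1) Existence follows from Proposition \ref{prop-exist}. For any flow as in the statement, $K_0\subset\{U_0\le s\}$ and $\hat K_0\subset\{U_0\ge s\}$. By \eqref{char}, $\{U<s\}\subset I$ and $\{U>s\}\subset O$. Since $\{U=s\}$ is a null set, $E_t=\{U(\cdot,t)<s\}$ for a.e.\ $t$. By continuity in $L^1$, the set $E_t$ is determined for every $t$.

(2) We use Ilmanen's restarting argument \cite[Section 11]{Ilm94}. Consider enhanced flows with initial data $(\|\nabla\chi_{E_0}\|,E_0)$. By Lemma \ref{lem-one}(1), they have a common density bound $D$. At any time $t_1<T$ we may replace $\mu_{t_1}$ by the smaller measure $\|\nabla\chi_{E_{t_1}}\|$ and continue by evolving $E_{t_1}$. The result is again such a flow, so by (1) it has the same sets $E_t$.

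Let $\Theta(t):=C(d)D\int_0^t\|u\|_\tr^2dt$, with the constant of \eqref{energy}. A flow restarted at $t_1$ satisfies, for $t>t_1$,
\begin{equation}\label{restart}
\Per(E_t)\le\mu_t(\Omega)\le\Per(E_{t_1})+\Theta(t)-\Theta(t_1).
\end{equation}
Thus $\Per(E_t)-\Theta(t)$ is nonincreasing. Being also lower semicontinuous, $\Per(E_t)$ is right continuous, and it is continuous outside a countable set. In particular $t\mapsto\|\nabla\chi_{E_t}\|$ is weakly right continuous.

Now restart at all the times $jT2^{-k}$, $0<j<2^k$, and let $k\to\infty$ using Lemma \ref{lem-cpt}. The limit $(\tilde\mu_t,E_t)$ satisfies \eqref{restart} for every dyadic multiple $t_1$ of $T$. If $t>0$ is a continuity point of the perimeter, letting $t_1\uparrow t$ gives $\tilde\mu_t(\Omega)=\Per(E_t)$. Hence $\tilde\mu_t=\|\nabla\chi_{E_t}\|$ for all but countably many $t$.

Since $\|\nabla\chi_{E_{t_2}}\|\le\tilde\mu_{t_2}$ for every $t_2$, the measures $\|\nabla\chi_{E_t}\|=\mathcal H^{d-1}\lfloor_{\partial^*E_t}$ satisfy \eqref{brakke} for all $t_2$ and all but countably many $t_1$. Right continuity gives \eqref{brakke} for all $t_1$.

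(3) The flow in (2) has unit density and $\|u\|_\mu<\infty$, so Theorem \ref{thm-KT} applies.

(4) By Lemma \ref{lem-cpt}, every subsequence has a further subsequence converging to an enhanced flow with transport term $u$ and the same initial data. By (1), its sets are $E_t$. \qed

\section{Appendix}
\subsection{Traces of Sobolev functions}
The inequality of Meyers and Ziemer \cite{MZ}, combined with a partition of unity, gives
\begin{equation}\label{mz}
\int_\Omega|f|\,dm\le C(d)[m]\int_\Omega|f|+|\nabla f|\,dx\qquad\text{for }f\in C^1(\Omega).
\end{equation}
We identify a Sobolev function with its precise representative, which is defined $\mathcal H^{d-1}$-a.e.

\begin{lemma}\label{lem-sob}
Let $q>2$ and $d/p+2/q<2$, with $p>4/3$ if $d=2$. Then there are $r$ and $\beta$ satisfying \eqref{exp} such that $\|f\|_X\le C\|f\|_{W^{1,p}(\Omega)}$.
\end{lemma}

\begin{proof}
Decreasing $p$ if necessary, we may assume $1<p<d$. The exponent $r_*:=p(d-1)/(d-p)$ satisfies $r_*>2$ and $(d-1)/r_*=d/p-1<1-2/q$. Choose $r\in(2,r_*)$ so close to $r_*$ that $\alpha>0$. Then $\bar p:=(r-1)p/(p-1)$ is smaller than $dp/(d-p)$.

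For smooth $f$, apply \eqref{mz} to $|f|^r$ and use H\"older's inequality. This gives
\[
\|f\|_\tr^r\le C\|f\|_{W^{1,p}}\|f\|_{L^{\bar p}}^{r-1}.
\]
Interpolating between the Sobolev inequality and $\|f(\cdot+\zeta)-f\|_{L^p}\le|\zeta|\|\nabla f\|_{L^p}$, we get
\[
\|f(\cdot+\zeta)-f\|_{L^{\bar p}}\le C|\zeta|^{\beta'}\|f\|_{W^{1,p}}
\]
for some $\beta'\in(0,1]$. Applying the first inequality to $f$ and to $f(\cdot+\zeta)-f$ proves the claim with $\beta=\beta'(r-1)/r$. General $f$ are handled by mollification and Fatou's lemma, since a measure with $[m]<\infty$ vanishes on $\mathcal H^{d-1}$-null sets.
\end{proof}

\subsection{Existence and regularity theorems}
We quote two results in the terminology of Section 2.

\begin{theorem}[{\cite[Section 2]{TT}}]\label{thm-TT}
Let $u$ satisfy \eqref{sob} with $p<\infty$, and with $p\ge4/3$ if $d=2$. Let $E\subset\Omega$ be an open set with $C^1$ boundary. Then there is an enhanced flow with transport term $u$, with $E_0=E$ and $\mu_0=\mathcal H^{d-1}\lfloor_{\partial E}$.
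\end{theorem}

The statement in \cite{TT} is for a domain. For a disconnected set, apply it to each component, add the measures, and take the symmetric difference of the sets. By the convexity of $|h|^2$, a finite sum of Brakke flows with the same transport term is a Brakke flow.

\begin{theorem}[{\cite[Theorem 3.2]{KT}}]\label{thm-KT}
Assume \eqref{exp}. Let $\{\mu_t\}$ be a Brakke flow with transport term $b$ and $\|b\|_\mu<\infty$, and suppose that $\mu_t$ has unit density for a.e.\ $t$. Then for a.e.\ $t$ there is a closed set $\Sigma_t$ with $\mathcal H^{d-1}(\Sigma_t)=0$ and with the following property. In a space-time neighborhood of each point of $\spt\mu_t\setminus\Sigma_t$, the supports form an embedded hypersurface of class $C^{1,\alpha}$ in space and $C^{(1+\alpha)/2}$ in time.
\end{theorem}

\subsection{Necessity of the assumptions}
\begin{example}\label{ex1}
Let $1<p<\infty$, $1-1/p<\gamma<1$ and $T=2$. Let $k$ be a $1$-periodic function which is smooth away from the integers, vanishes near $1/2$, and equals $\operatorname{sgn}(\xi)|\xi|^\gamma$ near $0$. Set $u=-k(x_d)e_d$ for $t<1$ and $u=k(x_d)e_d$ for $t\ge1$. Then $u\in L^\infty(0,T;W^{1,p})$, but \eqref{div} fails.

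The flat tori $\{x_d=\xi(t)\}$ form a Brakke flow whenever $\dot\xi=u_d(\xi,t)$. Every solution with $|\xi(0)|$ small reaches $0$ before time $1$. After time $1$ it may leave $0$ at any moment and in either direction. Hence avoidance fails, and the slabs $\{s<x_d<1/2\}$ have infinitely many evolutions for every small $s$. The same motions solve \eqref{mcf} with zero transport term and with the Sobolev forcing term $g=u_d$, where $\nu$ is the inner normal.
\end{example}

\begin{example}\label{ex2}
Choose a divergence-free field $V\in C_c^\infty(B_6;\R^d)$ which equals $\pm3e_1$ on $B_1(\pm3e_1)$. For small $t_0>0$ let $\ell(t):=\sqrt{2(d-1)(t_0-t)}$. Set $u(x,t):=\dot\ell(t)V(x/\ell(t))$ for $t<t_0$, and $u:=0$ afterwards.

The spheres of radius $\ell(t)$ centered at $\pm3\ell(t)e_1$ are two Brakke flows with transport term $u$. They are disjoint at time $0$, their distance tends to zero as $t\uparrow t_0$, and both supports contain $(0,t_0)$. Since $\|u(\cdot,t)\|_{W^{1,p}}\le C\ell(t)^{d/p-2}$, the divergence-free field $u$ belongs to $L^q(0,T;W^{1,p})$ whenever $d/p+2/q>2$.
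\end{example}

\end{document}
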